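\documentclass[11pt,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{On the unbounded growth of massive scalar hair\\ around Schwarzschild and Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that a black hole placed in a homogeneous, oscillating massive scalar field grows a cloud. We determine, with proof, the late-time outcome of this initial value problem for a test field, for every scalar mass and every subextremal spin. The cloud takes the shape of the known stationary solution, but it does not saturate. At each fixed radius, including the horizon, the field equals $t^{1/2}$ times an explicit oscillating series, up to an error $O(t^{1/3})$. A black hole of mass $M$ in a background of density $\rho_0$ absorbs an energy $(32/3\pi)\cF\rho_0Mt^2$ at leading order. Here $\cF=\cT\sum_{n\ge0}(1-\cT)^n/(2n+1)^2$, and $\cT$ is the absorption probability of a marginally bound wave. One formula thus covers both the infalling and the standing wave regimes. The same laws hold when the background carries an axisymmetric multipole of any order.
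\end{abstract}

\maketitle

\section{Introduction}

A stationary black hole in empty space has very few properties. In particular, the no-hair theorems forbid a static, minimally coupled massive scalar field outside it \cite{Bekenstein}. A black hole immersed in scalar dark matter escapes these theorems, because the field far away neither vanishes nor stays still. Jacobson \cite{Jacobson} showed, for a massless field, that time dependence at infinity is enough to support a non-trivial profile. It is then natural to ask how much hair a given environment produces, and how quickly.

Clough, Ferreira and Lagos \cite{CFL} studied this question numerically. They evolved an initially homogeneous field of mass $m$ around a Schwarzschild black hole and found a growing cloud with an $r^{-3/4}$ envelope. It consisted of infalling waves for large $m$ and standing waves for small $m$. The final state was left open. One run appeared to begin saturating after about 700 oscillations, and the runs later became irregular, which the authors attributed to the outer boundary. They expected a steady state whose amplitude is set by the value imposed at that boundary.

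The candidate steady states are well understood. Hui et al.\ \cite{Hui} described them for all scalar masses, fixing the amplitude by the density at a chosen radius, and the same approach has recently been applied to vector fields on Kerr \cite{HW}. Less is known about the growth. Bamber et al.\ \cite{Bamber} extended the simulations to Kerr and to higher multipoles. They also derived a $1/r$ expansion, in which the mass that has crossed a distant sphere grows as $t^2$. That expansion requires $r/M>mt$, so it does not reach late times near the black hole.

Rigorous late-time results concern other initial data. For compactly supported data on spherical black holes, Koyama and Tomimatsu \cite{KT} predicted an oscillating $t^{-5/6}$ tail. Pasqualotto, Shlapentokh-Rothman and Van de Moortel \cite{PSV} proved this rate for each multipole and found that the profile is an infinite series; see \cite{SV} for the sum over multipoles. Aretakis \cite{Aretakis} has treated spherically symmetric data that do not decay at infinity, but for the massless equation.

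Here we find the late-time solution of the fixed-background problem of \cite{CFL} with no outer boundary, and extend it to spinning black holes. We prove that the shape of the cloud settles while its amplitude grows as $t^{1/2}$. We obtain the coefficient, the phase and an error bound, and from them the accretion law. To our knowledge these results are new even for Schwarzschild.

The strategy of isolating the frequency $\omega=m$, using the horizon flux to control a reflection coefficient, and summing a geometric series of saddle points follows \cite{KT,PSV}. The new difficulty is that the data have infinite energy. We need the response to a source that grows with $r$, uniformly as $\omega\to m$ from the upper half plane. We obtain it from contour integrals with kernel $e^{pr}$, a device that goes back to the hydrogen atom \cite{Schrodinger} and is related to Whiting's transformation for Kerr \cite{Whiting}.

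Section \ref{Framework} sets up the equation, the stationary solutions and the initial value problem. Section \ref{Results} states the growth law and then proves it. Section \ref{Discussion} compares it with earlier estimates and describes its limits.

We use geometric units, treat $m>0$ as an inverse length, and set $R_s=2M=1$ except where $M$ or $R_s$ is displayed. The spin parameter then satisfies $|a|<1/2$. The metric is fixed throughout.

\section{Framework and Analytical Setup}
\label{Framework}

We use ingoing Kerr-Schild coordinates. They are regular at the future horizon, and for $a=0$ they give the time slicing of the fixed-background runs in \cite{CFL}. Let $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-r+a^2$, and let $r_+$ be the larger root of $\Delta$. For an axisymmetric field, $\Sigma(\Box-m^2)\varphi=0$ reads
\begin{equation}
\mathcal{P}\varphi\equiv\partial_r(\Delta\partial_r\varphi)+2r\partial_t\partial_r\varphi+\partial_t\varphi-(\Sigma+r)\partial_t^2\varphi+\Delta_S\varphi-m^2\Sigma\varphi=0,
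\label{KG}
\end{equation}
where $\Delta_S$ is the Laplacian on the unit sphere. For time dependence $e^{-i\omega t}$, and with $\kappa^2=m^2-\omega^2$, the operator becomes $P(\omega)=D_\omega-\Lambda$, where
\begin{equation}
D_\omega=\partial_r\Delta\partial_r-2i\omega r\partial_r-i\omega+\omega^2r-\kappa^2r^2,\qquad
\Lambda=-\Delta_S+\kappa^2a^2\cos^2\theta .
\end{equation}

We will use the following standard fact \cite{Olver}. Suppose that $f_1,f_2$ are analytic at $z=\infty$, and that $s^2+f_1(\infty)s+f_2(\infty)$ has distinct roots $s_1,s_2$. Then $w''+f_1w'+f_2w=0$ has a solution with an asymptotic series
\begin{equation}
w\sim e^{s_1z}z^{\mu}(1+a_1/z+\cdots),
\label{irregular}
\end{equation}
valid and differentiable in closed subsectors of $|\arg[(s_2-s_1)z]|<3\pi/2$.

The stationary clouds of \cite{Hui,Bamber} have $\omega=m$, and their radial profiles obey $[D_m-\ell(\ell+1)]R=0$. Applying (\ref{irregular}) with $z=\sqrt r$ gives outgoing and ingoing solutions
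\begin{equation}
u_\pm(r)=r^{-3/4+im}e^{\pm2im\sqrt r}\,\big[1+O(r^{-1/2})\big].
\label{upm}
\end{equation}
The Frobenius exponents of $D_\omega$ at the horizon are $0$ and $2i\omega r_+/\Delta'(r_+)$. Up to scale there is therefore one smooth solution $R=c_-u_-+c_+u_+$, and $R(r_+)\neq0$. The current $\im(\Delta\bar RR')-mr|R|^2$ is independent of $r$. Evaluating it at both ends gives $|c_-|^2-|c_+|^2=r_+|R(r_+)|^2$. We can thus normalise $R$ by
\begin{equation}
R=u_-+\cR\,u_+,\qquad \cT\equiv1-|\cR|^2=r_+|R(r_+)|^2\in(0,1].
\label{RT}
\end{equation}
The reflection amplitude $\cR$ and the absorption probability $\cT$ depend only on $m$, $a$ and $\ell$. Since the current is non-zero, $R$ has no zeros.

\subsection{Finite energy fields}

Multiplying (\ref{KG}) by $\partial_t\bar\varphi$ and integrating gives the energy law
\begin{gather}
\cE=\frac12\int\Big[(\Sigma+r)|\partial_t\varphi|^2+\Delta|\partial_r\varphi|^2+|\partial_\theta\varphi|^2+m^2\Sigma|\varphi|^2\Big]dr\,d\Omega,\nonumber\\
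\frac{d\cE}{dt}=-r_+\int_{r=r_+}|\partial_t\varphi|^2d\Omega .
\label{energy}
\end{gather}
The energy is positive, because axisymmetric fields do not superradiate.

We need two spaces of smooth axisymmetric functions on $r\ge r_+$. A function $f$ is in $\cB$ if every $\partial_r^n\Delta_S^{n'}f$ is bounded. It is in $\cH$ if every $r\,\partial_r^n\Delta_S^{n'}f$ has finite norm in $L^2(dr\,d\Omega)$. The following lemma is a standard application of the redshift argument \cite{DR}.

\begin{lemma}
\label{bounded}
If $\varphi$ solves (\ref{KG}) with Cauchy data in $\cH$, then $\varphi$ and each of its derivatives are bounded on $t\ge0$, $r\ge r_+$, by a constant times finitely many of the norms of the data.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\partial_r^n\varphi$ is uniformly bounded in $L^2$ on shells of unit width. The operators $\partial_t$ and $Q=\Delta_S-a^2\cos^2\theta\,(\partial_t^2+m^2)$ commute with $\mathcal P$ \cite{Carter} and preserve the class of data. By elliptic regularity on the sphere, each such bound therefore extends to all time and angular derivatives of $\partial_r^n\varphi$.

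Equation (\ref{energy}) gives the case $n=0$, and the case $n=1$ away from the horizon. For $n\ge2$ away from the horizon, solve (\ref{KG}) for $\partial_r^2\varphi$ and differentiate. Near the horizon, $w=\partial_r^n\varphi$ with $n\ge1$ satisfies
\[
2r\partial_tw+\Delta\partial_rw+n\Delta'w=s_n,
\]
where $s_n$ contains at most $n-1$ radial derivatives and is controlled by induction. For a non-increasing cutoff $\vartheta(r)$ of bounded support, equal to 1 near $r_+$,
\[
\frac{d}{dt}\int\vartheta r|w|^2+\int\Big[(n-\tfrac12)\vartheta\Delta'-\tfrac12\vartheta'\Delta\Big]|w|^2=\re\int\vartheta s_n\bar w .
\]
Since $\Delta'\ge2r_+-1>0$, the first integral stays bounded. Sobolev embedding now gives the pointwise bounds.
\end{proof}

For $f\in\cH$, let $W(t)f$ be the solution with data $(\varphi,\partial_t\varphi)=(0,-f)$. For $\im\omega>0$, Lemma \ref{bounded} gives
\begin{equation}
\cG(\omega)f\equiv\int_0^\infty e^{i\omega s}\,W(s)f\,ds\in\cB,\qquad P(\omega)\,\cG(\omega)f=(\Sigma+r)f .
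\label{resolvent}
\end{equation}
Moreover, $P(\omega)$ is injective on $\cB$. If $P(\omega)U=0$ with $0\ne U\in\cB$, the energy of $e^{-i\omega t}U$ inside some fixed radius would grow exponentially. By finite speed of propagation it is at most the initial energy inside a radius $O(t)$, which is $O(t^3)$.

\subsection{Initial conditions and frequency domain problem}

Let $Y=\sqrt{2\ell+1}\,P_\ell(\cos\theta)$, which has unit mean square. At $t=0$ we set
\begin{equation}
\varphi=\varphi_0Y,\qquad \partial_t\varphi=\varphi_1Y,\qquad
A\equiv\varphi_0+i\varphi_1/m,\qquad \rho_0\equiv\tfrac12m^2|A|^2,
\label{data}
\end{equation}
with real constants $\varphi_0,\varphi_1$. Thus $\rho_0$ is the mean density at infinity. The problem of \cite{CFL} is $a=\ell=\varphi_1=0$, and $\ell>0$ gives angular profiles of the kind used in \cite{Bamber}.

Write $\varphi=\varphi_cY+\psi$, where $\varphi_c=\re(Ae^{-imt})$ is the flat space oscillation. Then $\psi$ has zero data, and
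\[
\mathcal P\psi=-\big[m^2r\varphi_c+\dot\varphi_c-\ell(\ell+1)\varphi_c\big]Y .
\]
Let $\psi_1(t)$ solve $\ddot\psi_1+m^2\psi_1=m^2\varphi_c$ with zero data. The source for $\psi-\psi_1Y/r$ has no term growing with $r$. After division by $\Sigma+r$ it lies in $\cH$, with norms $O(1+t)$. By Duhamel's formula and Lemma \ref{bounded}, $\psi$ and all its derivatives are $O(1+t^2)$. Hence $\hat\psi=\int_0^\infty e^{i\omega t}\psi\,dt$ lies in $\cB$ for $\im\omega>0$, and it satisfies
\begin{equation}
P(\omega)\hat\psi=(\alpha r+\beta)Y,\quad
\alpha=\frac{m^2(i\omega\varphi_0-\varphi_1)}{\kappa^2},\quad
\beta=\frac{m^2\varphi_0+i\omega\varphi_1}{\kappa^2}-\frac{\ell(\ell+1)\alpha}{m^2}.
\label{source}
\end{equation}

For any smooth axisymmetric function $\Theta$ on the sphere, direct substitution shows that the unique solution in $\cB$ of $P(\omega)U=(\alpha r+\beta)\Theta$ is
\begin{equation}
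\begin{split}
U&=-\frac{\alpha\Theta}{\kappa^2r}+\cG(\omega)f,\\
(\Sigma+r)f&=\beta\Theta+\frac{\alpha}{\kappa^2}\Big(\omega^2+\frac{i\omega-\Lambda}{r}-\frac1{r^2}+\frac{2a^2}{r^3}\Big)\Theta .
\end{split}
\label{split}
\end{equation}
Here $f\in\cH$.

\section{Results}
\label{Results}

\subsection{Growth of the cloud and accretion law}

Define
\begin{equation}
L_n(t)=\left[\frac{2t}{(2n+1)\pi}\right]^{2/3},\qquad
S(t)=\sum_{n=0}^\infty\frac{(-i\cR)^n}{2n+1}\,L_n^{-im}\exp\!\left(\frac{3imt}{2L_n}\right).
\label{series}
\end{equation}
The series converges geometrically, since $|\cR|<1$.

\begin{theorem}
Fix $m>0$, $|a|<1/2$, $\ell\ge0$ and $\bar r>r_+$. As $t\to\infty$, the solution of (\ref{KG}) with data (\ref{data}) satisfies
\begin{equation}
\varphi(t,r,\theta)=\sqrt{\frac{8t}{3\pi^2}}\;\re\!\Big[A\,S(t)\,e^{-imt}R(r)\Big]\,Y(\theta)+O(t^{1/3}),
\label{main}
\end{equation}
uniformly in $\theta$ and in $r_+\le r\le\bar r$. The same formula holds for $\partial_t\varphi$ and $\partial_r\varphi$, with the derivative acting only on $e^{-imt}R(r)$.
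\end{theorem}

By Lemma \ref{bounded}, the result is unchanged if any data in $\cH$ are added to (\ref{data}). It therefore does not depend on how the axisymmetric field is prepared near the black hole. For $a=0$ the radial problem depends only on $\ell$, so $Y$ may be any real spherical harmonic.

\begin{corollary}
Let
\begin{equation}
\cF=\cT\sum_{n=0}^\infty\frac{(1-\cT)^n}{(2n+1)^2}.
\label{efficiency}
\end{equation}
At each fixed point,
\begin{equation}
\frac1t\int_0^t\varphi^2\,dt'=\frac{2}{3\pi^2}\,\frac{\cF}{\cT}\,|A|^2|R|^2Y^2\,t+O(t^{5/6}),
\label{meansquare}
\end{equation}
so for $A\ne0$ there is no steady state. The energy that has crossed the horizon by time $t$ is
\begin{equation}
\cE_H(t)=\frac{32}{3\pi}\,\cF\,\rho_0Mt^2+O(t^{11/6}).
\label{accretion}
\end{equation}
\end{corollary}

These formulae have a simple interpretation, which is not used in the proof. A particle released from rest at a large radius $L$ reaches the centre after a time $\pi L^{3/2}/2$. If it is reflected, it climbs back to $L$ and falls again. The matter arriving at time $t$ after $n$ reflections therefore started at $L_n(t)$, and it supplies the $n$th term of $S$. For dust, everything initially inside $L_0$ is absorbed, and its mass is $\frac{4\pi}{3}\rho_0L_0^3=\frac{32}{3\pi}\rho_0Mt^2$. This agrees with (\ref{accretion}) at $\cT=1$ and is an independent check of the constant.

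\subsection{Radial response near the threshold}

In this subsection $\im\omega>0$ and $|\omega-m|$ is small. We set
\begin{equation}
k=\sqrt{2m(m-\omega)},\qquad
\zeta=\exp\!\Big(\frac{i\pi m^2}{2k}-\frac{3\pi i}{4}\Big),\qquad
\cN=\sqrt{\pi m}\,\Big(\frac km\Big)^{2im}.
\end{equation}
Both $k$ and $\kappa$ are taken with argument in $(-\pi/2,0)$. Then $\kappa=k[1+O(k^2)]$ and $|\zeta|\le1$, and $|\cN|$ is bounded above and below. All error terms are uniform in $\arg k$.

\begin{lemma}
\label{threshold}
Let $\cL=D_\omega-\lambda$ with $\lambda=\ell(\ell+1)+O(\kappa^2)$, and let $\alpha,\beta$ be any complex numbers. Suppose that $\cL U=\alpha r+\beta$, with $U$ smooth at $r_+$ and bounded at infinity. Then, in $C^1[r_+,\bar r]$,
\begin{equation}
U=\frac{\alpha\,\cN\zeta}{k^2}\left[\frac{R}{1+\cR\zeta^2}+O(k)\right]+O(|\alpha|+|\beta|).
\label{response}
\end{equation}
\end{lemma}

\begin{proof}
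\emph{Step 1: contour integrals.} Define the polynomials
\[
q=p^2-\kappa^2,\qquad b=(\omega-ip)^2,\qquad c=a^2p^2-p-i\omega-\lambda,
\]
so that $\cL e^{pr}=[r^2q+r(b+2p)+c]\,e^{pr}$. If $F(p)$ and $G(p)$ solve
\begin{equation}
qF'=bF-G,\qquad G'=cF,
\label{dual}
\end{equation}
then along any contour
\begin{equation}
\cL\int e^{pr}F\,dp=\Big[e^{pr}(rqF+G)\Big]_{\rm start}^{\rm end}.
\label{boundary}
\end{equation}
An endpoint at $p=0$ thus produces a source linear in $r$.

Set $\delta=m/2$. Each of our contours ends with a \emph{tail}, which follows the circle $|p|=\delta$ to $-\delta$ and then the real axis to $-\infty$. On $|p|\ge\delta$, the system for $(F,G/q)$ has bounded coefficients, which are within $O(\kappa^2)$ of their values at $\omega=m$. Its solutions grow at most like $e^{C|p|}$, with $C$ independent of $\omega$. We enlarge $\bar r$ if necessary, so that for $r\ge\bar r$ all tail integrals below converge and the boundary term at $-\infty$ vanishes. Until Step 6, estimates of functions of $r$ refer to the value and first derivative at $\bar r$.

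On $|p|\le\delta$, $b$ is bounded away from zero, and we use $H=F-G/b$. It obeys
\begin{equation}
H'=\frac bq H-\frac cbF+\frac{b'}{b^2}G .
\label{Heq}
\end{equation}
In the system for $(H,G)$, the only unbounded coefficient is the diagonal one, $b/q$.

\emph{Step 2: the solution that vanishes at $p=\kappa$.} On the ray $p=\kappa y$, $y\ge0$, an integrating factor satisfying $qE'=bE$ for $y\neq1$ is
\begin{equation}
E=e^{-p}\left|\frac{1-y}{1+y}\right|^{\nu}|1-y^2|^{-i\omega},\qquad \nu=\frac{m^2}{2\kappa}-\kappa .
\end{equation}
For small $\kappa$, both $\re\nu$ and $\im\nu$ are positive. Since also $\im\omega>0$, the modulus of $e^pE$ increases away from $y=1$ in both directions. Hence
\begin{equation}
|E(s)|\le C|E(p)|\qquad\text{for $s$ between $\kappa$ and $p$, with $|p|\le\delta$.}
\label{monotone}
\end{equation}

The point $p=\kappa$ is a regular singular point, with exponents $0$ and $\sigma=\nu-i\omega$, and $\re\sigma>0$. The Frobenius solution with exponent $\sigma$ has the form $(H,G)=E\,(h,g)$, where $(h,g)$ is analytic at $\kappa$ and equals $(1,0)$ there. This formula defines a solution $F_{\rm in}$ for $y<1$ and a solution $F_{\rm out}$ for $y>1$. Continuation around $\kappa$ through $\pm\im y>0$ gives exactly
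\begin{equation}
F_{\rm in}\longrightarrow e^{\mp i\pi\sigma}F_{\rm out}.
\label{monodromy}
\end{equation}

On either side, let $v=F/E=h+g/b$. Let $\gamma(p)$ be $e^{p\bar r}$ or $pe^{p\bar r}$, and put $j=E^{-1}\int_\kappa^p\gamma F\,ds$. Then
\begin{equation}
h'=\frac{b'}{b^2}g-\frac cbv,\qquad g'+\frac bqg=cv,\qquad j'+\frac bqj=\gamma v .
\label{hgj}
\end{equation}
Integrating from $\kappa$ and using (\ref{monotone}) with Gronwall's inequality gives $h-1,\,g=O(|p-\kappa|)$. To improve the bound on $g$, substitute $F=(qF'+G)/b$ and integrate by parts:
\begin{equation}
\int_\kappa^p\gamma F\,ds=\frac{\gamma qF}{b}+\int_\kappa^p\left[\frac{\gamma G}{b}-\Big(\frac{\gamma q}{b}\Big)'F\right]ds .
\label{parts}
\end{equation}
The last integrand is $O\big((|s|+|\kappa|)|E(s)|\big)$. The same identity with $\gamma=c$ computes $G$. Therefore
\begin{equation}
h=1+O(|p|+|\kappa|),\qquad g,\,j=O\big((|p|+|\kappa|)^2\big).
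\label{sizes}
\end{equation}
Since $E(0)=1$, this gives in particular
\begin{equation}
F_{\rm in}(0)=1+O(\kappa),\qquad G_{\rm in}(0)=O(\kappa^2),\qquad J\equiv\int_0^\kappa e^{pr}F_{\rm in}\,dp=O(\kappa^2).
\label{origin}
\end{equation}

\emph{Step 3: comparison with $\omega=m$.} A subscript $0$ denotes $\omega=m$ and $\lambda=\ell(\ell+1)$. In the variable $z=1/p$, the system (\ref{dual}) then becomes
\[
\partial_z^2F+b_0\,\partial_zF+z^{-2}(c_0-\partial_pb_0)F=0 .
\]
By (\ref{irregular}), with $s_1=-m^2$ and $s_2=0$, it has a solution
\begin{equation}
F_0=E_0\,[1+O(p)],\qquad E_0=e^{-p-m^2/p}p^{-2im},\qquad |\arg p|\le\pi .
\label{F0}
\end{equation}
Also $G_0=-p^2E_0(F_0/E_0)'$, so $g_0=O(p^2)$ and $h_0=1+O(p)$. On the ray $\arg p=\arg\kappa$, the function $E_0$ obeys (\ref{monotone}) with $0$ in place of $\kappa$. Equation (\ref{parts}) then gives $j_0=O(p^2)$.

Let $d=(h-h_0,\,g-g_0,\,j-j_0)$ on the part $2|\kappa|\le|p|\le\delta$ of this ray. At the inner end $d=O(\kappa)$, by (\ref{sizes}). In (\ref{hgj}), the bounded coefficients differ from their limits by $O(\kappa^2)$. The remaining difference is $b/q-b_0/p^2=O(\kappa^2/p^4)$, and it multiplies only $g_0$ and $j_0$. Using (\ref{monotone}) again,
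\[
|d(p)|\le C|\kappa|+C\int_{2|\kappa|}^{|p|}\Big(|d(s)|+\frac{|\kappa|^2}{|s|^2}\Big)\,|ds| ,
\]
and so $d=O(\kappa)$.

Where the ray meets $|p|=\delta$, we have $E=\kappa^{2i\omega}E_0[1+O(\kappa^2)]$. On a tail starting there, Gronwall's inequality gives $\kappa^{-2i\omega}F_{\rm out}-F_0=O(\kappa e^{C|p|})$. Thus
\begin{equation}
\int_\kappa^{\infty e^{\pm i\pi}}e^{pr}F_{\rm out}\,dp=\kappa^{2i\omega}\big[w_\pm+O(\kappa)\big],\qquad
w_\pm=\int_0^{\infty e^{\pm i\pi}}e^{pr}F_0\,dp .
\label{wpm}
\end{equation}
The sign says whether the tail passes above or below the origin. Since $F_0$ is bounded near $0$ in the right half plane, the contour for $w_\pm$ can be taken to leave the origin along the positive axis.

\emph{Step 4: identification of $w_\pm$.} By (\ref{boundary}), $w_\pm$ solve the stationary equation, so they are combinations of $u_+$ and $u_-$. To find which, let $r\to\infty$ and put $\varrho=m/\sqrt r$. Take the contour along $[0,\varrho]$, around the half circle $|p|=\varrho$, and along the negative axis. On the first two pieces $\re(pr-m^2/p)\le0$, and on the third it is at most $-(|p|-\varrho)r$. By (\ref{F0}), replacing $F_0$ with $e^{-m^2/p}p^{-2im}$ therefore changes $w_\pm$ by $O(1/r)$.

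After the substitution $p=\varrho e^s$, what remains is the standard integral for a Hankel function \cite{DLMF}:
\[
w_\pm=\pm\pi i\,\varrho^{1-2im}H^{(1,2)}_{-1+2im}(2m\sqrt r)+O(1/r).
\]
Now use $H_\mu^{(1,2)}(x)\sim\sqrt{2/\pi x}\,e^{\pm i(x-\mu\pi/2-\pi/4)}$ and compare with (\ref{upm}). The error is $o(r^{-3/4})$, so
\begin{equation}
w_\pm=\sqrt{\pi m}\;m^{-2im}\,e^{\pm\pi m\pm3\pi i/4}\,u_\pm .
\label{wu}
\end{equation}

\emph{Step 5: solutions bounded at infinity.} Let $U_\pm=\int e^{pr}F_{\rm in}\,dp$, taken from $0$ to $\pm i\delta$ and then along the tail in the left half plane. These contours lie in $\re p\le0$, so $U_\pm$ are bounded as $r\to\infty$. By (\ref{boundary}), both satisfy
\[
\cL U_\pm=\kappa^2F_{\rm in}(0)\,r-G_{\rm in}(0).
\]
Deform the initial segments onto the ray through $\kappa$. No singular point is crossed, because $-\kappa$ lies in the second quadrant. The small detour around $\kappa$ contributes nothing in the limit, because $\re\sigma>0$. Equations (\ref{monodromy}), (\ref{wpm}) and (\ref{wu}) then give
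\begin{equation}
U_\pm=J+\cN\zeta^{\mp1}\big[u_\pm+O(\kappa)\big].
\label{Upm}
\end{equation}
Here we used $e^{\mp i\pi\sigma}=e^{\mp i\pi m^2/2k\,\mp\,\pi m}[1+O(\kappa)]$ and $\kappa^{2i\omega}=k^{2im}[1+O(\kappa)]$. The term $J$ is the same for both signs. Hence
\begin{equation}
u_I\equiv\zeta\,(U_+-U_-)/\cN=u_+-\zeta^2u_-+O(\kappa)
\label{uI}
\end{equation}
is a non-zero homogeneous solution, bounded at infinity. By (\ref{irregular}), another homogeneous solution grows like $e^{\kappa r}$ times a power. Every bounded one is therefore a multiple of $u_I$.

We also need a constant source. Solve (\ref{dual}) with $F(0)=0$ and $G(0)=-1$ along the ray $p=-i\kappa y$, $y\geq0$, which lies in $\re p\le0$. The integrating factor there is $e^{-p}e^{2i\nu\arctan y}(1+y^2)^{-i\omega}$. For $|p|\le\delta$ its modulus is non-increasing up to a factor bounded above and below, because $\im\nu>0$ and $\im\omega=O(\kappa^2)$. Equation (\ref{Heq}) and Gronwall's inequality give $F,G=O(1)$ on this segment. Integrating $e^{pr}F$ along it and then along the tail gives a function $V$, bounded at infinity, with $\cL V=1$ and $V=O(1)$.

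By (\ref{origin}) and (\ref{Upm}), a solution of $\cL U=\alpha r+\beta$ that is bounded at infinity is
\begin{equation}
U_\infty=\frac{\alpha\,[U_-+G_{\rm in}(0)V]}{\kappa^2F_{\rm in}(0)}+\beta V
=\frac{\alpha\,\cN\zeta}{k^2}\big[u_-+O(\kappa)\big]+O(|\alpha|+|\beta|).
\label{Uinf}
\end{equation}

\emph{Step 6: matching to the horizon.} For $\omega$ near $m$, the second exponent at $r_+$ stays away from the integers. Frobenius theory then gives a smooth homogeneous solution $R_\omega=R+O(\kappa^2)$ and a smooth particular solution $U_h=O(|\alpha|+|\beta|)$, both in $C^1[r_+,\bar r]$. So $U=U_h+C_1R_\omega=U_\infty+C_2u_I$ for some constants $C_1,C_2$. Taking the Wronskian with $u_I$ at $\bar r$ gives
\[
C_1\Wr[R_\omega,u_I]=\Wr[U_\infty-U_h,u_I].
\]
From (\ref{RT}) and (\ref{uI}),
\[
\Wr[R_\omega,u_I]=(1+\cR\zeta^2)\Wr[u_-,u_+]+O(\kappa),\qquad \Wr[u_-,u_I]=\Wr[u_-,u_+]+O(\kappa).
\]
Finally, $|1+\cR\zeta^2|\ge1-|\cR|>0$. Solving for $C_1$ with (\ref{Uinf}) gives (\ref{response}).
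\end{proof}

\subsection{Return to the time domain}

\begin{proof}[Proof of the Theorem]
For any $\eta>0$ we have $\psi=\frac1{2\pi}\int e^{-i\omega t}\hat\psi\,d\xi$, where $\omega=\xi+i\eta$. We choose $\eta=1/t$, after taking any time derivative, so that $|e^{-i\omega t}|=e$.

\emph{Step 1: angular decomposition.} At $\kappa=0$, the eigenvalues of $\Lambda$ on axisymmetric functions are simple. For small $\kappa$, each fixed eigenvalue $\lambda_{\ell'}=\ell'(\ell'+1)+O(\kappa^2)$ and its rank one projector $\Pi_{\ell'}$ are therefore analytic in $\kappa^2$, in every Sobolev norm \cite{Kato}. Put $\Pi=\Pi_{\ell-2}+\Pi_\ell+\Pi_{\ell+2}$, omitting a negative index. The function $\cos^2\theta\,P_\ell$ is a combination of $P_{\ell-2}$, $P_\ell$ and $P_{\ell+2}$, so the term of order $\kappa^2$ in $(1-\Pi)Y$ vanishes. Thus
\begin{equation}
\Pi_\ell Y=Y+O(\kappa^2),\qquad \Pi_{\ell\pm2}Y=O(\kappa^2),\qquad (1-\Pi)Y=O(\kappa^4).
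\label{angular}
\end{equation}
Let $\chi(\xi)$ be an even smooth cutoff, supported close to $\pm m$ and equal to 1 near these points. We split $\hat\psi=\chi\Pi\hat\psi+(1-\chi\Pi)\hat\psi$.

\emph{Step 2: the second part stays bounded.} The projector $\Pi$ commutes with $P(\omega)$ and preserves $\cB$. Hence $(1-\chi\Pi)\hat\psi$ is given by (\ref{split}) with $\Theta=(1-\chi\Pi)Y$. By (\ref{angular}), $\Theta$ cancels all the poles of (\ref{split}) at $\omega=\pm m$. Uniformly for small $\eta$, the explicit term is then $O((1+|\xi|)^{-3})$, and it contributes $O(1)$ to $\psi$ and its first derivatives.

Also, $f$ and $\partial_\xi f$ are $O((1+|\xi|)^{-1})$ in every norm of $\cH$. By the Plancherel theorem and the Cauchy-Schwarz inequality, each norm of $\check f(\tau)=\frac1{2\pi}\int e^{-i\xi\tau}f\,d\xi$ is integrable in $\tau$, uniformly in $\eta$. By (\ref{resolvent}), the contribution of $\cG(\omega)f$ to $\psi$ is
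\[
\int_0^\infty e^{\eta(t-s)}\,W(s)\check f(t-s)\,ds .
\]
A time derivative can be moved onto $W$, since $W(0)=0$. Lemma \ref{bounded} then bounds this integral and its first derivatives by a constant.

\emph{Step 3: errors at the threshold.} The field is real, so the contributions from near $m$ and near $-m$ are complex conjugates. Near $m$, equation (\ref{source}) gives $\alpha=im^3A/k^2+O(1)$ and $\beta=O(k^{-2})$. Apply Lemma \ref{threshold} to each component of $\Pi\hat\psi$. By (\ref{angular}), the components $\ell\pm2$ are $O(k^{-2})$, and
\begin{equation}
\Pi\hat\psi=\frac{im^3A\,\cN}{k^4}\,\frac{\zeta}{1+\cR\zeta^2}\,RY+O\big(|k|^{-3}|\zeta|+|k|^{-2}\big).
\label{psihat}
\end{equation}
This holds with one $r$ derivative. A time derivative brings down $-i\omega=-im+O(k^2)$, and the correction is absorbed in the error.

We have $|k|^2=2m|\omega-m|$, so $\int\chi|k|^{-2}d\xi=O(\log t)$. Next,
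\[
\im\frac1k\ge\frac{|\im k^2|}{2|k|^3}=\frac{m\eta}{|k|^3},\qquad\text{so}\qquad |\zeta|\le\exp\!\Big(-\frac{\pi m^3\eta}{2|k|^3}\Big).
\]
It follows that $|k|^{-3}|\zeta|\le C\min(\eta^{-1},|\xi-m|^{-3/2})$. The integral of this bound is $O(\eta^{-1/3})=O(t^{1/3})$.

\emph{Step 4: the main term.} The first term of (\ref{psihat}) is defined on the whole line $\im\omega=\eta$ and is $O(|\omega-m|^{-2})$. We may therefore remove the cutoff at a cost $O(1)$. Expand
\[
\frac{\zeta}{1+\cR\zeta^2}=e^{-3\pi i/4}\sum_{n=0}^\infty(-i\cR)^n\exp\!\Big(\frac{i\pi(2n+1)m^2}{2k}\Big),
\]
which converges uniformly. In the $n$th term, substitute $k=mL_n^{-1/2}z$ and put $X=mt/L_n$. Its contribution to $\psi$ is
\begin{equation}
ARY(-i\cR)^n\,e^{-imt-i\pi/4}\,\frac{\sqrt{\pi m}}{2\pi}\,L_n^{1-im}\int z^{-3+2im}\,e^{iX(z^2/2+1/z)}\,dz,
\label{nth}
\end{equation}
where the contour runs from $-i\infty$ to $+\infty$ in the fourth quadrant. The exponent satisfies
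\[
\re\big[i(z^2/2+1/z)\big]=\frac{\im z}{|z|^2}\,\big(1-|z|^2\re z\big).
\]
We can thus deform the contour to the polygon that runs from $\infty e^{-3\pi i/4}$ to $0$, then to $(1-i)/2$, and then straight through $1$ to infinity. On this polygon the real part is negative except at the saddle $z=1$, and it tends to $-\infty$ at $0$ and at infinity. Laplace's method gives
\[
\int z^{-3+2im}\,e^{iX(z^2/2+1/z)}\,dz=\sqrt{\frac{2\pi}{3X}}\;e^{3iX/2+i\pi/4}\,\big[1+O(1/X)\big].
\]
This is uniform in $n$, because the integral depends only on $X$, and $X\ge mt^{1/3}$. Since $L_n^{3/2}=2t/[(2n+1)\pi]$, expression (\ref{nth}) equals
\[
\sqrt{\frac{2t}{3\pi^2}}\;ARY\,e^{-imt}\,\frac{(-i\cR)^n}{2n+1}\,L_n^{-im}\,e^{3imt/2L_n}\,\big[1+O(t^{-1/3})\big].
\]
Summing over $n$, adding the complex conjugate and restoring the bounded term $\varphi_cY$ gives (\ref{main}).
\end{proof}

\begin{proof}[Proof of the Corollary]
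Square (\ref{main}) and integrate in time. The error terms contribute $O(t^{11/6})$. The terms containing $e^{\pm2imt}$ contribute $O(t^{4/3})$, by one integration by parts, because $\dot S=O(t^{-2/3})$.

In $|S|^2$, the product of the terms $n\neq n'$ is a constant of modulus at most $|\cR|^{n+n'}$ times $e^{i\mu t^{1/3}}$, where $1/|\mu|\le C(n+n')^{1/3}$. Since $\int_0^tt'e^{i\mu t'^{1/3}}dt'=O(t^{5/3}/|\mu|)$, these products sum to $O(t^{5/3})$. Only the diagonal remains:
\[
\int_0^tt'|S|^2\,dt'=\frac{t^2}{2}\,\frac{\cF}{\cT}+O(t^{5/3}).
\]
This proves (\ref{meansquare}). For (\ref{accretion}), apply the same calculation to $\partial_t\varphi$ in the horizon flux of (\ref{energy}), and use $r_+|R(r_+)|^2=\cT$. The leading term is
\[
4\pi\cT\cdot\frac{8}{3\pi^2}\cdot\frac{m^2|A|^2}{2}\cdot\frac{t^2\cF}{2\cT}=\frac{16}{3\pi}\cF\rho_0t^2,
\]
which is (\ref{accretion}) with $M=1/2$.
\end{proof}

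\section{Discussion}
\label{Discussion}

We have shown that a homogeneous massive scalar field builds a cloud whose shape is the stationary solution and whose amplitude grows as $t^{1/2}$. The first fact confirms the profiles seen in \cite{CFL}, and extends them to all masses and spins. The second shows that the linear equation on the unbounded exterior has no saturation mechanism for these data. Ever larger shells of the reservoir reach the black hole, and the mean inflow rate grows linearly in time.

Averaging (\ref{main}) over the oscillations, the beats in $S$ and the spatial fringes of $R$ gives, for $\ell=0$ and fixed $r\gg R_s$,
\begin{equation}
\frac{\langle\varphi^2\rangle}{\langle\varphi_c^2\rangle}\simeq\frac{4}{3\pi}\,\frac{(2-\cT)\cF}{\cT}\left(\frac{L_0(t)}{r}\right)^{3/2},\qquad L_0=\left(\frac{8Mt^2}{\pi^2}\right)^{1/3}.
\end{equation}
This sharpens the estimate $\rho/\rho_0\sim(L/r)^{3/2}$ of \cite{CFL}, in which $L$ was an assumed size of the reservoir. The length is now fixed by the age of the system, and the coefficient is known. For their example of a solar mass black hole after $10^7$ years, $L_0\approx0.7$ pc. With $\cT\approx1$, the enhancement at the horizon is about $9\times10^{18}$, in line with their figure of $10^{19}$.

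The factor $(2-\cT)\cF/\cT$ varies only between $1$, for perfect absorption, and $\pi^2/4$, in the limit of perfect reflection. The outer cloud therefore depends weakly on the scalar mass and on the spin. The accretion rate can depend on them strongly, since $\cT\le\cF\le\pi^2\cT/8$. For $a=\ell=0$, the approximate profiles of \cite{Hui} correspond to $\cT\approx1$ for $Mm\gtrsim1$, and to $\cT\approx32\pi(Mm)^3$ for $Mm\ll1$. With these values, (\ref{accretion}) becomes the dust law in the first case, and
\begin{equation}
\cE_H\approx\frac{128\pi^2}{3}(Mm)^3\rho_0Mt^2
\end{equation}
in the second. When $\cT$ is small, many terms of (\ref{series}) interfere, and the amplitude beats with phases proportional to $t^{1/3}$. Such modulation belongs to the exact solution, and needs to be separated from boundary effects in long simulations.

The theorem has three main limits. First, its error constants depend on $m$, $a$, $\ell$ and $\bar r$. We expect the leading term to dominate once $L_0\gg\bar r$ and $t\gg1/(M^2m^3)$, but we have not proved estimates uniform in these parameters. Second, for $a\ne0$ it requires axisymmetry, and other modes can grow exponentially by superradiance \cite{SR}. Third, it treats a test field, so it makes no claim about the backreacting runs of \cite{CFL}.

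By (\ref{accretion}), the absorbed mass is small compared with $M$ while $\rho_0t^2\ll1$. This is also the usual estimate for neglecting the expansion and self-gravity of the background. Beyond that time one expects a wave analogue of secondary infall \cite{Bertschinger}. A finite reservoir or a velocity dispersion could end the $t^{1/2}$ growth earlier. Any steady state of a real cloud must come from additional physics of this kind.

\end{document}
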